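\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\del}{\partial}
\newcommand{\lap}{\Delta}
\newcommand{\inv}{^{-1}}
\newcommand{\grad}{\nabla}
\newcommand{\gradt}{\nabla^{\mathrm t}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\lhp}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\heat}[1]{e^{\nu #1 \lap}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title[The stochastic Weber formula]{The stochastic Weber formula for the
Navier-Stokes equations without stochastic calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{stochastic Lagrangian flows, Navier-Stokes equations, Duhamel's formula}
\subjclass[2020]{Primary 76D05; Secondary 60H30}

\begin{abstract}
Constantin and Iyer showed that a velocity field which equals the average of
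the Weber formula over its own noisy trajectories solves the incompressible
Navier-Stokes equations. We give a short proof of their theorem that uses no
stochastic integral and no form of It\^o's formula. The chain rule, applied to
one Brownian path at a time, gives an identity whose expected value is
Duhamel's formula. The argument treats periodic and decaying flows together,
in any dimension, and yields a classical solution.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Viscosity has long been modeled by adding Brownian motion to the paths of fluid
particles. This idea underlies Chorin's random vortex method \cite{chorin} and
the derivation of the Navier-Stokes equations by Inoue and Funaki \cite{if}.
Exact probabilistic representations in three dimensions were obtained by
Le~Jan and Sznitman \cite{ljs} from branching processes, and by Busnello,
Flandoli and Romito \cite{bfr} from noisy flows. Constantin and Iyer \cite{ci}
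found a particularly direct one. They took the Weber formula, which expresses
the velocity of an ideal fluid through the inverse of its flow map \cite{ele},
and averaged it over noisy trajectories.

Their theorem has been proved several times. The two original arguments use the
generalized It\^o (or It\^o-Wentzell) formula \cite{kunita}. Zhang \cite{zhang}
reverses time and combines the Markov property with It\^o's formula, while
\cite{ci2} uses backward It\^o integrals. The shortest proof we know is that of
Fang and Luo \cite{fl}. It derives the weak form of the equations from Kunita's
It\^o formula for the pull-back of a vector field.

\smallskip

In this note we prove the theorem without stochastic calculus. The only
probabilistic fact we use is that a Brownian increment is Gaussian and
independent of the past. There are two steps. First, as in \cite[\S3]{ci}, we
pass to the frame that moves with the noise, where trajectories are
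differentiable and the ordinary chain rule applies. Second, we integrate in time
\emph{before} returning to the fixed frame. The noise then appears as a
translation of the integrand by a future increment, and averaging turns this
translation into the heat kernel.

The Burgers equation shows the mechanism. Let $W$ be an $n$-dimensional Wiener
process, let $\nu>0$, and put $B=\sqrt{2\nu}\,W$. Given a deterministic velocity
$u$, define the flow $X$ and its spatial inverse $A$ by
\begin{equation}\label{e:flow}
X_t(a)=a+\int_0^t u_\tau(X_\tau(a))\,d\tau+B_t,
\qquad A_t=X_t\inv .
\end{equation}
Subscripts denote time. For $\theta=u_0\circ A$, the two steps give
\[
\theta_t(x)=u_0(x-B_t)
-\int_0^t \big[(u\cdot\grad)\theta\big]_\tau\big(x-(B_t-B_\tau)\big)\,d\tau
\]
for every Brownian path. The field in square brackets is independent of
$B_t-B_\tau$. So if $u=\E\theta$, the expected value of this identity is
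\[
u_t=\heat{t}u_0-\int_0^t\heat{(t-\tau)}\big[(u\cdot\grad)u\big]_\tau\,d\tau ,
\]
which is the viscous Burgers equation in integral form. This leads to the
following version of \cite[Theorem 1.1]{ci}. We write $C^k_b$ for the fields on
$\R^n$ whose derivatives of order at most $k$ are bounded and continuous.

\begin{theorem}\label{t:burgers}
Let $u_0\in C^2_b$ and $u\in C([0,T];C^2_b)$, and define $A$ by \eqref{e:flow}.
If $u=\E[u_0\circ A]$, then $u$ is a classical solution of
$\del_t u+(u\cdot\grad)u-\nu\lap u=0$ with initial data $u_0$.
\end{theorem}

Section \ref{s:statement} states the theorem for the Navier-Stokes equations.
Section \ref{s:proof} contains the proofs, followed by a comparison with earlier
arguments.

\section{The representation of the Navier-Stokes equations}\label{s:statement}

We write $\grad u$ for the Jacobian matrix and $\gradt u$ for its transpose. Fix
$1<r<\infty$. The two boundary conditions are handled together by the following
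convention. In the decaying case, $L^r$ means $L^r(\R^n)$. In the periodic case,
it means the periodic fields with the $L^r$ norm of one cell, and a gradient
means the gradient of a periodic function.

We use two classical properties of the Leray-Hodge projection
$\lhp=I-\grad\lap\inv\operatorname{div}$.
\begin{enumerate}
\item[(P1)] $\lhp$ is bounded on $L^r$ (see \cite{stein}) and commutes with the
heat semigroup. It fixes the divergence free fields in $L^r$ and annihilates the
gradients in $L^r$. For $f\in L^r$, the field $\lhp f$ is divergence free and
$f-\lhp f$ is a gradient.
\item[(P2)] $\lhp$ is bounded from $C^1_b\cap L^r$ to $C^0_b$.
\end{enumerate}
To check (P2), write
$\lhp f=e^{\lap}\lhp f-\int_0^1(\lap-\grad\operatorname{div})e^{\tau\lap}f\,d\tau$.
In the supremum norm, the first term is at most $C\|f\|_{L^r}$ and the integrand
is at most $C\tau^{-1/2}\|\grad f\|_\infty$.

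\begin{theorem}[Constantin and Iyer {\cite[Theorem 2.2]{ci}}]\label{t:ns}
Let $\nu>0$, and let $u_0\in C^2_b\cap L^r$ be deterministic and divergence
free. Suppose that $u\in C([0,T];C^2_b\cap L^r)$ and $X$ satisfy \eqref{e:flow}
together with
\begin{equation}\label{e:weber}
u=\E\,\lhp\big[(\gradt A)\,(u_0\circ A)\big].
\end{equation}
Then, for some pressure $p$, the field $u$ is a classical solution on $[0,T]$ of
\begin{equation}\label{e:ns}
\del_t u+(u\cdot\grad)u-\nu\lap u+\grad p=0,\qquad
\grad\cdot u=0,\qquad u|_{t=0}=u_0 .
\end{equation}
\end{theorem}

\begin{rem}
In \cite{ci} the data lie in $C^{k+1,\alpha}$ with $k\geq1$. The solutions are
taken in $C([0,T];C^{k+1,\alpha})$, the class supplied by the local existence
theorem \cite[Theorem 2.6]{ci}, \cite{iyer} and invoked in both proofs there.
This class is contained in $C([0,T];C^2_b)$. The rate of decay at infinity is
left unspecified in \cite{ci}. Here any bound
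$|u_t(x)|\leq C(1+|x|)^{-\varepsilon}$ with $\varepsilon>0$ is enough, since $r$
may be taken large. We need no boundary condition on $X$ and no restriction on
$T$.
\end{rem}

\begin{rem}\label{r:force}
The forced version \cite[Remark 2.4]{ci} is also covered. Let
$f\in C([0,T];C^1_b\cap L^r)$ be deterministic, and replace $u_0$ in
\eqref{e:weber} by
\[
\varphi_t=u_0+\int_0^t(\gradt X_\tau)\,f_\tau(X_\tau)\,d\tau .
\]
Then the first equation in \eqref{e:ns} holds with $f$ on the right.
\end{rem}

\section{Proof of the representation using Duhamel's formula}\label{s:proof}

Let $u\in C([0,T];C^2_b)$ be deterministic. For each continuous path $B$,
equation \eqref{e:flow} says that $Y=X-B$ is the flow of the ordinary
differential equation $\dot Y=u_t(Y+B_t)$. By the standard theory of such
equations \cite[Chapter V]{hartman}, each $Y_t$ is a $C^2$ diffeomorphism of
$\R^n$, both $Y$ and $\grad Y=\grad X$ are $C^1$ in $(a,t)$, and
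\begin{equation}\label{e:jacobian}
\del_t\grad X=(\grad u)(X)\,\grad X .
\end{equation}
Gronwall's inequality bounds $\grad X$, $(\grad X)\inv$ and $\grad^2X$ by a
constant independent of the path. The flow is \emph{adapted}: at time $t$ it is
a measurable function of $B|_{[0,t]}$. If $u$ is periodic, then so is $X_t(a)-a$.

All of the probability is contained in one lemma.

\begin{lemma}\label{l:duhamel}
Let $m_t(a)$ be an adapted random field that is $C^1$ in $(a,t)$, with $m$,
$\grad m$ and $\del_t m$ bounded by a deterministic constant. Put
$\theta=m\circ A$ and $g=(\del_t m)\circ A$. Then for $0\leq s\leq t\leq T$,
\begin{equation}\label{e:duhamel}
\E\theta_t=\heat{(t-s)}\E\theta_s
+\int_s^t\heat{(t-\tau)}\big[\E g-(u\cdot\grad)\E\theta\big]_\tau\,d\tau .
\end{equation}
\end{lemma}

\begin{proof}
Fix a path and let $\tilde\theta_\tau(y)=\theta_\tau(y+B_\tau)$, so that
$\tilde\theta_\tau\circ Y_\tau=m_\tau$. The map
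$(a,\tau)\mapsto(Y_\tau(a),\tau)$ is a $C^1$ diffeomorphism. Hence
$\tilde\theta$ is $C^1$, and the chain rule gives
\[
\del_\tau\tilde\theta_\tau(y)=h_\tau(y+B_\tau),
\qquad\text{where } h=g-(u\cdot\grad)\theta .
\]
Integrate from $s$ to $t$. The result holds for every $y$, so we may take
$y=x-B_t$:
\begin{equation}\label{e:pathwise}
\theta_t(x)=\theta_s\big(x-(B_t-B_s)\big)
+\int_s^t h_\tau\big(x-(B_t-B_\tau)\big)\,d\tau .
\end{equation}
The field $h_\tau$ is bounded and is determined by $B|_{[0,\tau]}$. The increment
$B_t-B_\tau$ is independent of $B|_{[0,\tau]}$, and its law is the kernel of
$\heat{(t-\tau)}$. By Fubini's theorem,
\[
\E\,h_\tau\big(x-(B_t-B_\tau)\big)=\big(\heat{(t-\tau)}\E h_\tau\big)(x),
\]
and likewise for $\theta_s$. Since $u$ is deterministic and $\grad\theta$ is
bounded, $\E h=\E g-(u\cdot\grad)\E\theta$. So \eqref{e:duhamel} is the expected
value of \eqref{e:pathwise}.
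\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ns}]
Let $w=(\gradt A)(u_0\circ A)$ and $\bar w=\E w$. Because
$\grad A=(\grad X)\inv\circ A$, we have $w=m\circ A$ with
$m=(\gradt X)\inv u_0$. By \eqref{e:jacobian},
$\del_t m=-(\gradt u)(X)\,m$. Lemma \ref{l:duhamel} therefore applies with
$g=-(\gradt u)w$, and gives
\begin{equation}\label{e:wbar}
\bar w_t=\heat{(t-s)}\bar w_s
-\int_s^t\heat{(t-\tau)}\big[(u\cdot\grad)\bar w+(\gradt u)\bar w\big]_\tau\,d\tau .
\end{equation}

The bounds on the flow show that $w_t$ is bounded in $C^1_b\cap L^r$, uniformly
in $t$ and in the path. Thus $\lhp$ commutes with $\E$, and \eqref{e:weber} reads
$u=\lhp\bar w$. In particular $u$ is divergence free, $u|_{t=0}=u_0$, and
$\bar w=u+\grad q$ with $q_t\in C^2$. Substituting,
\[
(u\cdot\grad)\bar w+(\gradt u)\bar w
=(u\cdot\grad)u+\grad\big(\tfrac12|u|^2+u\cdot\grad q\big).
\]
The left side and $(u\cdot\grad)u$ are bounded in $L^r$, since $u$ and $\bar w$
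are bounded in $C^1_b\cap L^r$. So applying $\lhp$ to \eqref{e:wbar} gives
\begin{equation}\label{e:mild}
u_t=\heat{(t-s)}u_s-\int_s^t\heat{(t-\tau)}F_\tau\,d\tau,
\qquad F=\lhp\big[(u\cdot\grad)u\big].
\end{equation}

It remains to differentiate. Since $u_s\in C^2_b$, we can rewrite \eqref{e:mild}
as
\[
u_t-u_s=\int_s^t\heat{(t-\tau)}\big(\nu\lap u_s-F_\tau\big)\,d\tau .
\]
Both $\lap u$ and $F$ belong to $C([0,T];C^0_b)$, the latter by (P2). Dividing by
$t-s$ and letting $t\downarrow s$ or $s\uparrow t$, we obtain
$\del_t u=\nu\lap u-F$ at every point. By (P1), $F=(u\cdot\grad)u+\grad p$ for
some $p$. This is \eqref{e:ns}, and every term in it is continuous.
\end{proof}

For Remark \ref{r:force}, take $m=(\gradt X)\inv\varphi$ instead. Then
$g=f-(\gradt u)w$, and the same proof goes through with
$F=\lhp[(u\cdot\grad)u-f]$.

\begin{proof}[Proof of Theorem \ref{t:burgers}]
Lemma \ref{l:duhamel} with $m=u_0$ gives the integral equation in \eqref{e:mild}
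with $F=(u\cdot\grad)u$. Differentiate it as above.
\end{proof}

\subsection{A comparison with earlier proofs}

The closest argument is the first proof in \cite{ci}, from which we took the
moving frame. Mazzucato and Pan \cite[Lemma 2.6]{mp} use the same frame together
with the differential equation for $m$, which is the classical impulse (or
magnetization) variable \cite{oseledets}. The removal of $\grad q$ is also
standard, and appears in \cite{ci,zhang}. Both \cite{ci} and \cite{mp} return to
the fixed frame by applying the It\^o-Wentzell formula to a process of the form
$\tau\mapsto\tilde\theta_\tau(x-B_\tau)$. This requires two spatial derivatives
of the random field, and control of a stochastic integral and a joint quadratic
variation. We differentiate $\tau\mapsto\tilde\theta_\tau(x-B_t)$ instead, with
$t$ held fixed. This process is not adapted, but it is $C^1$, and one spatial
derivative of the random field suffices.

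The conclusion of Lemma \ref{l:duhamel} is of Feynman-Kac type and is not new.
For smoother $m$ it follows by averaging \cite[Corollary 4.3]{ci}. Identity
\eqref{e:pathwise} is an elementary variation of constants formula, related to
the stochastic Alekseev-Gr\"obner formulas of \cite{hhjm,dms}. Our contribution
is the observation that this identity, together with independence, replaces all
the stochastic calculus in the proof of Theorem \ref{t:ns}.

Independence of increments is also used by Zhang \cite{zhang}, who splits a
two-parameter backward flow at an intermediate time and computes the generator
over the short step by It\^o's formula. Fang and Luo \cite[\S2]{fl}, working on
the torus, pair \eqref{e:weber} with a divergence free test field and change
variables using preservation of volume. They then expand the pulled-back test
field by Kunita's formula, use that Lie brackets of divergence free fields are
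divergence free, and pass from a weak solution to a strong one. The proof above
is pointwise and needs none of these steps. Olivera \cite{olivera} extends the
representation to mild solutions by approximation, taking the smooth case as
known.

Our simplification does depend on the noise being a translation, as it is in
Theorem \ref{t:ns}. We make no claim about the extensions to manifolds \cite{fl}
or to domains with boundary \cite{ci2}.

\end{document}
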